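\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\hdim}{hdim}

\title[A short disproof of Boston's conjecture]{Zero-dimensional branch groups: a short disproof of Boston's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Fariña-Asategui's theorem that certain just-infinite branch pro-$p$ groups have no positive-dimensional embedding in the group of $p$-adic automorphisms, contrary to a conjecture of Boston.

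The original proof rests on a rigidity theory for branch actions. We replace that theory with two counting arguments, which apply to all homomorphisms at once. We also derive the required properties of the groups directly from their definition, for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Consider a spherically homogeneous rooted tree $T$ in which every vertex has at least two children, and denote by $N_k$ the size of its $k$th level. For $G\le \Aut T$, the \textit{level stabilizer} $\St_G(k)$ is the kernel of the action on that level, and $\pi_k(G)\cong G/\St_G(k)$ is the permutation group induced there. The elements of $G$ that move only descendants of a vertex $v$ form the \textit{rigid stabilizer} $\rist_G(v)$. As $v$ runs over level~$k$, these subgroups commute with one another, and their product is a normal subgroup $\Rist_G(k)\le \St_G(k)$. The group $G$ is \textit{level-transitive} if each $\pi_k(G)$ is transitive, and \textit{branch} if moreover each $\Rist_G(k)$ has finite index.

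For $q\ge 2$, let $T_q$ be the tree of finite words over $\mathbb Z/q\mathbb Z$. Let $W_q$ be the group of those $g\in\Aut T_q$ which have, at each vertex $v$, a \textit{label} $g(v)\in\mathbb Z/q\mathbb Z$ such that
$$(v\xi)^g=v^g(\xi+g(v))\quad\text{for all letters }\xi.$$
For a prime $p$, this is the group of \textit{$p$-adic automorphisms}, a Sylow pro-$p$ subgroup of $\Aut T_p$, and $\log_p|\pi_j(W_p)|=(p^j-1)/(p-1)$. By the formula of Barnea and Shalev \cite[Theorem 2.4]{BarneaShalev}, the closure of a subgroup $H\le W_p$ has Hausdorff dimension
\begin{equation}
\label{equation: hdim}
\hdim_{W_p}(\overline H)=(p-1)\liminf_{j\to\infty}\frac{\log_p|\pi_j(H)|}{p^j}.
\end{equation}

An infinite (profinite) group is \textit{just-infinite} if each of its non-trivial (closed) normal subgroups has finite index. In his work around the Fontaine--Mazur conjecture, Boston proposed that Hausdorff dimension detects the branch groups in this class \cite[Problem 9]{Boston}:

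\begin{Conjecture}[Boston, 2000]
\label{Conjecture: Boston}
Among just-infinite pro-$p$ groups, the branch groups are exactly those isomorphic to a positive-dimensional closed subgroup of $W_p$.
\end{Conjecture}

Fariña-Asategui constructed just-infinite branch groups $G_n\le W_p$ with zero-dimensional closure in \cite[Section 6]{Spectra}; we recall them in Section~\ref{section: Boston}. He then proved in \cite[Theorem~7]{Rigidity} that their closures refute Conjecture~\ref{Conjecture: Boston}. The difficulty lies in controlling all the other embeddings of these groups. His proof, the only earlier one known to us, starts from a reduction to embeddings with branch image. It then uses the structure graph to characterize the rigidity of branch actions \cite[Theorem~3]{Rigidity}, and analyses the subgroups of $G_n$ containing a vertex stabilizer to show that $G_n$ is rigid on a tree of growing degrees \cite[Theorem~6.4]{Rigidity}.

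The purpose of this paper is to prove the same theorem without any of these steps. We obtain it in the following form, where homomorphisms need not be injective or continuous, and their images need not be level-transitive.

\begin{Theorem}
\label{Theorem: Boston}
For every prime $p$ and every $n\ge 1$, the group $G_n\le W_p$ and the pro-$p$ group $\overline{G_n}$ are just-infinite and branch. The image of any homomorphism from either group to $W_p$ has zero-dimensional closure. In particular, Conjecture~\ref{Conjecture: Boston} fails for $\overline{G_n}$.
\end{Theorem}

The new ingredient is a criterion that transfers smallness from one action of a group to all of its actions by $p$-adic automorphisms. It is proved in Section~\ref{section: criterion}.

\begin{Theorem}
\label{Theorem: criterion}
Let $G\le \Aut T$ be level-transitive. Suppose that there are an integer $d\ge 0$ and an infinite set of levels $I$ such that:
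\begin{enumerate}[\normalfont(a)]
\item $\St_G(k)/\Rist_G(k)$ is solvable of derived length at most $d$ for all $k\in I$;
\item $N_k^{-1}\log|\pi_k(G)|\to 0$ as $k\to\infty$ in $I$.
\end{enumerate}
Then $\hdim_{W_p}(\overline{\chi(G)})=0$ for every prime $p$ and every homomorphism $\chi:G\to W_p$.
\end{Theorem}

The idea is to look at the last level of $T_p$ with at most $N_k$ vertices. There is no room on it for $N_k$ pairwise commuting non-abelian groups, so $\Rist_G(k)$ acts on it, via $\chi$, as an abelian group. Hence $\St_G(k)$ acts with bounded derived length, and such a group can be large on only boundedly many levels. By (b), passing from $\St_G(k)$ to $G$ makes almost no difference on the nearby levels.

Both counting arguments have precedents. Abért \cite{Abert} used commuting non-abelian subgroups to bound the degrees of linear representations from below. His bound was sharpened by Kionke and Schesler \cite{KionkeSchesler}, and his method was applied to the Hausdorff dimension of linear groups by Fariña-Asategui \cite{Arboreal}. The estimate for solvable groups is due to Abért and Virág \cite[Theorem 6]{AbertVirag}. We include full proofs of both arguments and of the properties of $G_n$, so that Theorem~\ref{Theorem: Boston} depends on the literature only through~\eqref{equation: hdim}. The results of \cite{Rigidity} on rigidity and first-order definability are neither used nor reproved.

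\subsection*{\textit{\textmd{Notation}}}
Groups act on the right. We put $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$, and $H^{(i)}$ is the $i$th derived subgroup of $H$, with $H^{(0)}=H$. The stabilizer of a vertex $v$ in $H$ is $\st_H(v)$. The \textit{section} $g|_v\in W_q$ of $g\in W_q$ at $v$ is defined by $(vu)^g=v^gu^{g|_v}$ for all words $u$.

\section{A criterion for zero-dimensionality}
\label{section: criterion}

This section contains the two counting arguments, followed by the proof of Theorem~\ref{Theorem: criterion}. The prime $p$ is fixed throughout.

\subsection{Rigid stabilizers}

We begin with the action of a rigid level stabilizer on a small level of $T_p$:

\begin{lemma}
\label{lemma: abelian}
Let $G\le\Aut T$ be level-transitive and let $\chi:G\to W_p$ be a homomorphism. If $p^m\le N_k$, then $\pi_m(\chi(\Rist_G(k)))$ is abelian.
\end{lemma}

\begin{proof}
Let $R_1,\dotsc,R_{N_k}\le\pi_m(W_p)$ be the images of the rigid stabilizers of the vertices at level $k$. They are conjugate and they commute pairwise. Suppose that their product is not abelian. Then no $R_i$ is abelian, so $R_i$ is not contained in the group $R_1\dotsb R_{i-1}$, which it centralizes. Each factor therefore multiplies the order of the product by at least $p$. This gives $N_k\le\log_p|\pi_m(W_p)|<p^m$, a contradiction.
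\end{proof}

\subsection{Solvable groups}

The next lemma is the estimate of Abért and Virág, with an explicit constant. We prove it by counting labels orbit by orbit, in the spirit of their treatment of abelian subgroups in \cite[Section 8]{AbertVirag}.

We use two immediate rules. If $g,h\in W_p$ fix level $j$ pointwise, $v$ lies at level $j$ and $x\in W_p$ is arbitrary, then
\begin{equation}
\label{equation: labels}
(gh)(v)=g(v)+h(v)\quad\text{and}\quad (xgx^{-1})(v)=g(v^x).
\end{equation}

\begin{lemma}[{cf.\ \cite[Theorem 6]{AbertVirag}}]
\label{lemma: solvable}
Let $H\le W_p$. If $\pi_m(H)$ is solvable of derived length at most $d$, then
$$\sum_{j=1}^m\frac{\log_p|\pi_j(H)|}{p^j}\le 4d.$$
\end{lemma}

\begin{proof}
We consider only vertices at levels $0,\dotsc,m-1$. Call a group \textit{active} at $v$ if one of its elements fixes $v$ and moves the children of $v$. By assumption, $H^{(d)}$ is nowhere active. So each vertex $v$ at which $H$ is active has a \textit{type}: the unique $i\in\{0,\dotsc,d-1\}$ such that $H^{(i)}$ is active at $v$ but $H^{(i+1)}$ is not. Let $O(v)$ be the orbit of $v$ under this group $H^{(i)}$, and give $v$ the weight
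$$w(v):=\frac{1+\log_p|O(v)|}{|O(v)|}.$$
All other vertices have weight $0$. The derived subgroups are normal, so the type is constant on $H$-orbits. Hence the sets $O(v)$ partition the set of vertices at which $H$ is active.

We first show that, for $0\le j<m$,
\begin{equation}
\label{equation: one level}
s_j:=\log_p|\St_H(j):\St_H(j+1)|\le\sum_{v\text{ at level }j}w(v).
\end{equation}
An element $g\in\St_H(j)$ is determined modulo $\St_H(j+1)$ by its labels at level $j$, and these vanish wherever $H$ is not active. Thus it suffices to show that, for $v$ at level $j$ and of type $i$, there are at most $p|O(v)|$ possibilities for the labels of $g$ on $O(v)$. Put $L:=H^{(i)}$ and let $x,y\in L$. Then $c:=xgx^{-1}g^{-1}$ lies in $\St_L(j)$, so $ycy^{-1}c^{-1}$ lies in $\St_{L'}(j)$. As $L'$ is not active at $v$, the rules \eqref{equation: labels} give
$$0=c(v^y)-c(v)=g(v^{yx})-g(v^y)-g(v^x)+g(v).$$
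This says that $x\mapsto g(v^x)-g(v)$ is a homomorphism $L\to\mathbb Z/p\mathbb Z$. It factors through the abelian group $L/\st_L(v)L'$, whose order is at most $|O(v)|$, so there are at most $|O(v)|$ choices for it. Together with the value $g(v)$, it determines the labels of $g$ on $O(v)$. This proves \eqref{equation: one level}.

Next we bound the weight of a path from the root to level $m-1$. If $v$ has type~$i$, then some element of $H^{(i)}$ fixes $v$ and moves all of its proper descendants. These descendants therefore have strictly larger $H^{(i)}$-orbits than $v$. So the sizes $|O(v)|$, for the vertices $v$ of a given type on the path, are distinct powers of $p$. The total weight of the path is thus at most
$$d\sum_{e\ge 0}\frac{1+e}{p^e}\le 4d.$$
A vertex at level $j$ lies on a proportion $p^{-j}$ of these paths. Averaging over the paths and using \eqref{equation: one level}, we obtain $\sum_{j<m}s_jp^{-j}\le 4d$. Hence
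\[
\sum_{j=1}^m\frac{\log_p|\pi_j(H)|}{p^j}=\sum_{j=1}^m\frac{s_0+\dotsb+s_{j-1}}{p^j}\le\sum_{j=0}^{m-1}\frac{s_j}{p^j}\le 4d.\qedhere
\]
\end{proof}

\subsection{Proof of the criterion}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{Theorem: criterion}]
Put $\gamma_j:=p^{-j}\log_p|\pi_j(\chi(G))|$ and fix an integer $r\ge 1$. For $k\in I$ with $N_k\ge p^r$, define $m$ by $p^m\le N_k<p^{m+1}$, and let $H:=\chi(\St_G(k))$. By (a) and Lemma~\ref{lemma: abelian}, the group $\pi_m(H)$ has derived length at most $d+1$. Also $|\pi_j(\chi(G))|\le|\pi_j(H)|\cdot|\pi_k(G)|$ for all $j$, because $\St_G(k)$ has index $|\pi_k(G)|$ in $G$. Since $\sum_{j>m-r}p^{-j}\le p^{r-m}\le p^{r+1}/N_k$, Lemma~\ref{lemma: solvable} yields
$$\gamma_{m-r+1}+\dotsb+\gamma_m\le 4(d+1)+p^{r+1}\,\frac{\log_p|\pi_k(G)|}{N_k}.$$
Let $k\to\infty$ in $I$. Then $m\to\infty$, and the last term tends to $0$ by (b). Therefore
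$$r\cdot\liminf_{j\to\infty}\gamma_j\le 4(d+1).$$
As $r$ is arbitrary, the lower limit is $0$, and \eqref{equation: hdim} gives the result.
\end{proof}

\section{The counterexamples to Boston's conjecture}
\label{section: Boston}

It remains to check that Fariña-Asategui's groups are just-infinite and branch, and that they satisfy the hypotheses of Theorem~\ref{Theorem: criterion}. The construction and its basic properties come from \cite[Section 6]{Spectra}; see also \cite[Proposition 6.1]{Rigidity}. We prove what we need, and hypothesis (a) will fall out of the same computation.

\subsection{Definition of the groups}

Let $q:=p$ if $p\ge 5$, let $q:=8$ if $p=2$, and let $q:=9$ if $p=3$. We work in $W_q$. For $p=2,3$, write each letter in base $p$, least significant digit first. Adding a constant to a letter shifts each digit by an amount that depends only on the earlier digits, so this identifies $W_q$ with a closed subgroup of $W_p$. The levels of $T_q$ become an infinite set of levels of $T_p$, so a subgroup of $W_q$ that is branch on $T_q$ is also branch on $T_p$.

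Define a strictly increasing sequence by $l_1:=2$ and $l_{n+1}:=q^{l_n-1}$. For $i\ge0$, let $a_i\in W_q$ add $1$ to the $(i+1)$st letter of a word, if there is one. We regard the vertices at level $l_n$ as vectors in $(\mathbb Z/q\mathbb Z)^{l_n}$. The group
$$A_n:=\langle a_0,\dotsc,a_{l_n-1}\rangle\cong(\mathbb Z/q\mathbb Z)^{l_n}$$
acts on this level as the group of all translations, with trivial sections.

Exactly $l_{n+1}$ vertices at level $l_n$ begin with the letter $0$. The automorphisms $b_n\in W_q$ are defined recursively as follows. The element $b_n$ fixes level $l_n$ pointwise, and its sections at that level are:
\begin{itemize}
\item $a_0,\dotsc,a_{l_{n+1}-1}$ at the vertices beginning with $0$, in lexicographic order;
\item $b_{n+1}$ at the last vertex $z:=(-1,\dotsc,-1)$;
\item trivial at all other vertices.
\end{itemize}
Finally, put
$$G_n:=\langle A_n,b_n\rangle.$$
For $p\ge5$ these are exactly the groups of \cite[Section 6.1]{Rigidity}, where $a_i$ is called $d_i(a)$. That paper notes that the construction adapts to $p=2,3$; enlarging the alphabet is the adaptation we use.

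\subsection{The branch structure}

For $H\le W_q$, let $P_t(H)$ be the group of elements that fix level $t$ pointwise and have all their sections at that level in $H$. It is a direct product of $q^t$ copies of $H$. Note that $P_t(H)'=P_t(H')$ and $P_t(P_l(H))=P_{t+l}(H)$.

\begin{lemma}
\label{lemma: Gn}
The following hold for all $n\ge1$:
\begin{enumerate}[\normalfont(i)]
\item $G_n/G_n'$ is a finite $p$-group;
\item for each $v$ at level $l_n$, the map $g\mapsto g|_v$ sends $G_n$ into $G_{n+1}$, and it sends $\St_{G_n}(l_n)$ onto $G_{n+1}$;
\item $P_{l_n}(G_{n+1}')\le G_n''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $b_n^q$ fixes level $l_n$ pointwise, with section $b_{n+1}^q$ at $z$ and trivial sections elsewhere on that level. Iterating, it fixes every level, so $b_n^q=1$. Thus $G_n$ is generated by finitely many elements of order dividing $q$.

(ii) The sections of the generators of $G_n$ at level $l_n$ lie in $G_{n+1}$, which gives the first assertion. For a vector $s$, let $\beta_s\in\St_{G_n}(l_n)$ be the conjugate of $b_n$ by the element of $A_n$ that translates by $s$. Then
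$$\beta_s|_v=b_n|_{v-s}.$$
As $s$ varies, these sections include all the generators of $G_{n+1}$.

(iii) Fix $0\le i<l_{n+1}$, and let $v$ be the vertex at level $l_n$ with first letter $0$ and $b_n|_v=a_i$. Put $e:=(1,0,\dotsc,0)$ and $s:=v-z$, so that $s$ has first letter $1$. The elements
$$x:=\beta_0\beta_{-e}^{-1}\quad\text{and}\quad y:=\beta_s\beta_{s+e}^{-1}$$
lie in $G_n'$, and they satisfy $x|_v=a_i$ and $y|_v=b_{n+1}$. At level $l_n$, the sections of $x$ are trivial except at vertices beginning with $-2$, $-1$ or $0$. Those of $y$ are trivial except at $v$ and at vertices beginning with $1$ or $2$. These five letters are distinct, since $q\ge5$. Hence $[x,y]\in G_n''$ has section $[a_i,b_{n+1}]$ at $v$ and trivial sections on the rest of the level. Conjugation by $A_n$ moves this section to any prescribed vertex $u$ at level $l_n$.

By (ii), the sections at $u$ of the elements of $G_n''\cap\rist_{G_n}(u)$ form a normal subgroup of $G_{n+1}$. We have shown that it contains $[a_i,b_{n+1}]$ for all $i<l_{n+1}$. Since the $a_i$ commute with one another, it contains $G_{n+1}'$. This holds for every $u$, which proves~(iii).
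\end{proof}

Now fix $n$, and put $t_0:=0$ and $t_{k+1}:=t_k+l_{n+k}$.

\begin{proposition}
\label{proposition: Gn}
Let $G$ be either $G_n$ or $\overline{G_n}$, acting on $T_q$. Then:
\begin{enumerate}[\normalfont(i)]
\item $G$ is branch, and $\St_G(t_k)/\Rist_G(t_k)$ is abelian for all $k$;
\item $q^{-t_k}\log_q|\pi_{t_k}(G)|\to0$ as $k\to\infty$;
\item $G$ is just-infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each $A_i$ is transitive on level $l_i$, so Lemma~\ref{lemma: Gn}(ii) and induction show that $G_n$ is level-transitive. Put $K_k:=P_{t_k}(G_{n+k}')$. Then $K_0=G_n'$, and $K_{k+1}\le K_k'$ by Lemma~\ref{lemma: Gn}(iii). So every $K_k$ lies in $G_n$. Using Lemma~\ref{lemma: Gn}(ii) again, we get
\begin{equation}
\label{equation: sandwich}
K_k\le\Rist_{G_n}(t_k)\le\St_{G_n}(t_k)\le P_{t_k}(G_{n+k}).
\end{equation}
The quotient of the last group by the first is a finite abelian $p$-group, by Lemma~\ref{lemma: Gn}(i). Hence $K_k$ has finite index in $G_n$, and (i) holds for $G_n$. It follows for $\overline{G_n}$, because $\St_{G_n}(t_k)$ is dense in $\St_{\overline{G_n}}(t_k)$, while $\Rist_{\overline{G_n}}(t_k)$ is closed and contains $K_k$.

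(ii) Taking the closure does not change $\pi_t(G_n)$. With $l:=l_{n+k}$, we have $|\pi_l(G_{n+k})|=|A_{n+k}|=q^l$. So \eqref{equation: sandwich} gives
$$\log_q|\pi_{t_{k+1}}(G)|\le\log_q|\pi_{t_k}(W_q)|+lq^{t_k}\le(1+l)q^{t_k}=\frac{1+l}{q^l}\,q^{t_{k+1}},$$
and $l\to\infty$ as $k\to\infty$.

(iii) We use the standard double commutator argument, as in \cite[Theorem 4]{Grigorchuk}. A non-trivial normal subgroup $M$ of $G$ has an element $g$ moving a vertex $v$ at some level $t_k$. For $x,y\in\rist_{G_n}(v)$, the element $x^g$ moves only descendants of $v^g\ne v$, so it commutes with $x$ and $y$. Therefore
$$[x,y]=[(x^g)^{-1}x,y]=[[g,x],y]\in M.$$
By level-transitivity, $M\ge\Rist_{G_n}(t_k)'\ge K_k'\ge K_{k+1}$. Thus $M$ has finite index if $G=G_n$. If $G=\overline{G_n}$ and $M$ is closed, then $M$ contains $\overline{K_{k+1}}$ and again has finite index. Finally, $G$ is infinite because it is level-transitive.
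\end{proof}

\subsection{Proof of the main result}

Everything is now in place.

\begin{proof}[Proof of Theorem~\ref{Theorem: Boston}]
The group $\overline{G_n}$ is closed in $W_p$, so it is a pro-$p$ group. By Proposition~\ref{proposition: Gn}, both $G_n$ and $\overline{G_n}$ are just-infinite and branch, and both satisfy the hypotheses of Theorem~\ref{Theorem: criterion} with $T=T_q$, $d=1$ and $I=\{t_k\mid k\ge0\}$. Hence all their homomorphic images in $W_p$ have zero-dimensional closure.
\end{proof}

\begin{remark}
The target $W_p$ may be replaced by $\Aut T_p$, as observed for branch actions at the end of \cite{Rigidity}. Indeed, each non-trivial normal subgroup of $G_n$ contains some $K_k$, whose index is a power of $p$ by \eqref{equation: sandwich}. So all finite quotients of $G_n$ are $p$-groups. For any homomorphism $\chi:G_n\to\Aut T_p$, the group $\overline{\chi(G_n)}$ is therefore pro-$p$, and by Sylow's theorem it is conjugate into $W_p$. Conjugation preserves the orders $|\pi_j(\chi(G_n))|$, so the dimension is again zero.
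\end{remark}

\end{document}
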